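\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\aaa}{\mathbf{a}}
\newcommand{\bbb}{\mathbf{b}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\lk}{\mathrm{lk}}

\begin{document}

\title{Lefschetz properties of balanced spheres in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the Artinian reduction of the Stanley--Reisner ring of a balanced simplicial $(d-1)$-sphere by its colored system of parameters, over a field of characteristic zero. Cook, Juhnke-Kubitzke, Murai and Nevo proved that $A$ has the strong Lefschetz property for $d=3$ and conjectured that it does for all $d$. We disprove this conjecture for every $d\geq 4$, already for polytopes, and show that the weak Lefschetz property fails for $d=5$ and for every $d\geq 7$. We then study which Lefschetz maps are injective for all balanced spheres. For the map $A_1\to A_j$ this happens exactly when $d\geq 2j-1$. For $A_i\to A_j$ with $i\geq 2$ it happens when $d\geq 2(i+j)-1$, and this bound is optimal up to an additive constant of at most four.
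\end{abstract}

\maketitle

\section{Introduction}

Let $\FF$ be a field of characteristic zero and $A=A_0\oplus\cdots\oplus A_d$ an Artinian Gorenstein standard graded $\FF$-algebra with $A_d\neq0$. The algebra $A$ has the \emph{strong Lefschetz property} (SLP) if, for some $\ell\in A_1$, all maps $\times\ell^{d-2i}:A_i\to A_{d-i}$ with $i<d/2$ are bijective. It has the \emph{weak Lefschetz property} (WLP) if, for some $\ell\in A_1$, all maps $\times \ell:A_i\to A_{i+1}$ have maximal rank. A generic Artinian reduction of the Stanley--Reisner ring of a simplicial sphere has the SLP. This is due to Stanley \cite{St80} for polytopes, and to Adiprasito \cite{Ad} and Papadakis and Petrotou \cite{PP} in general. This paper concerns a reduction that is far from generic.

A $(d-1)$-dimensional simplicial complex $\Delta$ is \emph{balanced} if its vertex set is partitioned into color classes $V_1,\dots,V_d$, none of which contains an edge. The linear forms $\theta_r=\sum_{v\in V_r}x_v$ are then a system of parameters for the Stanley--Reisner ring $\FF[\Delta]$, called the \emph{colored s.o.p.} \cite{St79}. We write
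$$A(\Delta)=\FF[\Delta]/(\theta_1,\dots,\theta_d),$$
and say that a balanced sphere $\Delta$ has the \emph{colored SLP} or the \emph{colored WLP} if $A(\Delta)$ has the SLP or the WLP.

Cook, Juhnke-Kubitzke, Murai and Nevo \cite[Theorem 1.1]{CJMN} proved the colored SLP for balanced $2$-spheres, in every characteristic other than $2$ and $3$. They conjectured that in characteristic zero it holds for all balanced spheres, or at least for all balanced polytopes \cite[Conjecture 1.3]{CJMN}. The question is repeated, for both the SLP and the WLP, in \cite[Problem 4.2]{JMR}. Oba \cite{Ob1} showed that a generic linear form is injective on $A(\Delta)_1$ if $\Delta$ is a balanced homology manifold with $d\geq4$. The counterexamples in \cite{CJMN,Ob1,Ob2} concern colorings with only two colors, and do not apply to the conjecture.

Our first result shows that $d=3$ is the last case in which the conjecture is true.

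\begin{theorem}\label{thm:main1}\leavevmode
\begin{itemize}
\item[(i)] For every $d\geq4$, there is a balanced simplicial $d$-polytope whose boundary does not have the colored SLP.
\item[(ii)] For $d=5$ and for every $d\geq7$, there is a balanced simplicial $d$-polytope whose boundary does not have the colored WLP.
\end{itemize}
\end{theorem}

The basic example is a $4$-polytope with $31$ vertices (Example \ref{ex:P}).

In view of Theorem \ref{thm:main1}, one would like to know which of the maps $\times\ell^{j-i}:A(\Delta)_i\to A(\Delta)_j$ are injective for all balanced spheres. By duality, this also decides which of them are surjective. For $i=1$ we give a complete answer.

\begin{theorem}\label{thm:main2}
Let $2\leq j\leq d$.
\begin{itemize}
\item[(i)] If $d\geq 2j-1$ and $\Delta$ is a balanced orientable $(d-1)$-dimensional pseudomanifold, then $\times\ell^{j-1}:A(\Delta)_1\to A(\Delta)_j$ is injective for a generic linear form $\ell$.
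\item[(ii)] If $d\leq 2j-2$, then there is a balanced simplicial $(d-1)$-sphere for which this map is not injective for any $\ell$.
\end{itemize}
\end{theorem}

For spheres, the case $(d,j)=(3,2)$ of part (i) is the theorem of \cite{CJMN} in characteristic zero, and the case $j=2$, $d\geq4$ is the result of Oba mentioned above. Our proof uses neither of them. The case $j=2$ also confirms the rigidity conjecture of \cite{Ob1} for balanced orientable pseudomanifolds, including all balanced orientable surfaces.

In higher degrees we determine the threshold up to an additive constant.

\begin{theorem}\label{thm:main3}
Let $2\leq i<j\leq d$.
\begin{itemize}
\item[(i)] If $d\geq 2(i+j)-1$ and $\Delta$ is a balanced simplicial $(d-1)$-sphere, then $\times\ell^{j-i}:A(\Delta)_i\to A(\Delta)_j$ is injective for a generic linear form $\ell$.
\item[(ii)] If $d\leq 2(i+j)-6$, then there is a balanced simplicial $(d-1)$-sphere for which this map is not injective for any $\ell$.
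\end{itemize}
\end{theorem}

In particular, $\times\ell:A(\Delta)_i\to A(\Delta)_{i+1}$ is injective for generic $\ell$ whenever $i<d/4$, and it can fail to be injective whenever $d/4+1\leq i<d$. So the range of injectivity ends at a quarter of the socle degree, rather than at the conjectured half. For each $d$, these bounds leave only the degree $i=\lceil d/4\rceil$ undecided.

We do not claim that the spheres in Theorems \ref{thm:main2}(ii) and \ref{thm:main3}(ii) are polytopal. The colored WLP holds for $d\leq4$, by Theorem \ref{thm:main2}(i) and duality, so $d=6$ is the only case of \cite[Problem 4.2]{JMR} that we leave open.

\begin{question}
Does every balanced simplicial $5$-sphere have the colored WLP? More generally, what happens in Theorem \ref{thm:main3} when $2(i+j)-5\leq d\leq 2(i+j)-2$?
\end{question}

Section \ref{sect:prel} fixes notation and states the results that we quote. The positive statements, Theorems \ref{thm:main2}(i) and \ref{thm:main3}(i), are proved in Section \ref{sect:Lefschetz}. Section \ref{sect:failure} contains the constructions, which give Theorem \ref{thm:main1} and the two sharpness statements.

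\section{Preliminaries}\label{sect:prel}

We refer to \cite{St96} for background on Stanley--Reisner rings.

\subsection{Balanced complexes}
Let $\Delta$ be a balanced $(d-1)$-dimensional complex and $A=A(\Delta)$. Both $\FF[\Delta]$ and $A$ are $\ZZ^d$-graded by color. For $S\subseteq[d]=\{1,\dots,d\}$, we write $\FF[\Delta]_S$ and $A_S$ for the components whose degree is the indicator vector of $S$. For $v\in V_r$ we have $x_v^2=x_v\theta_r=0$ in $A$. Hence $A_i=\bigoplus_{|S|=i}A_S$, and $A_S$ is spanned by the squarefree monomials of the faces with color set $S$. Also,
$$\dim A_{\{r\}}=|V_r|-1.$$
We decompose a linear form as $\ell=\ell_1+\cdots+\ell_d$, with $\ell_r$ supported on $V_r$, and put $\ell_S=\prod_{r\in S}\ell_r$. As $\ell_r^2=0$ in $A$, we have $\ell^k=k!\sum_{|S|=k}\ell_S$.

A subcomplex $\Gamma\subseteq\Delta$ with the induced coloring gives a surjection $A(\Delta)\to A(\Gamma)$. For a join, colored with disjoint sets of colors, we have $A(\Delta*\Gamma)=A(\Delta)\otimes A(\Gamma)$. The join of the boundaries of two simplicial polytopes is the boundary of their free sum. The boundary $\Diamond_n$ of the $n$-dimensional cross-polytope satisfies $A(\Diamond_n)\cong\FF[t_1,\dots,t_n]/(t_1^2,\dots,t_n^2)$.

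The algebra $A$ is defined over $\QQ$. So the largest rank of $\times\ell^{k}:A_i\to A_{i+k}$ is attained for generic $\ell$, and it equals the rank for $\ell=\sum_v a_vx_v$ over the rational function field $\QQ(a_v:v\in V(\Delta))$. In particular, a map that is not injective for generic $\ell$ is not injective for any $\ell$.

If $\Delta$ is a sphere, then $A$ is Gorenstein, and multiplication gives perfect pairings
\begin{equation}\label{eq:PD}
A_S\times A_{[d]\setminus S}\longrightarrow A_{[d]}\cong\FF .
\end{equation}
Thus $\times\ell^{j-i}:A_i\to A_j$ is injective if and only if $\times \ell^{j-i}:A_{d-j}\to A_{d-i}$ is surjective.

The next lemma lets us lower the dimension of a counterexample.

\begin{lemma}\label{lem:link}
Let $\Delta$ be a balanced PL $(d-1)$-sphere, $i<d$ and $k\geq1$. If $\times\ell^k$ is not injective on $A(\Delta)_i$ for any $\ell$, then the same is true for the balanced PL $(d-2)$-sphere $\lk_\Delta(v)$, for some vertex $v$.
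\end{lemma}

\begin{proof}
Choose $\ell$ whose restriction to every vertex link is generic, and a non-zero $u\in A(\Delta)_i$ with $\ell^ku=0$. By \eqref{eq:PD}, there is a vertex $v$ with $x_vu\neq0$. The kernel of $A(\Delta)\to A(\lk_\Delta(v))$ is generated by the monomials of the faces not in $\lk_\Delta(v)$, and $x_v$ annihilates all of them. So the image of $u$ is non-zero, and it is annihilated by $\ell^k$.
\end{proof}

\subsection{The multigraded Lefschetz theorem}
Let $\aaa=(a_1,\dots,a_m)$ be a vector of positive integers with sum $d$. An \emph{$\aaa$-coloring} of a $(d-1)$-dimensional complex assigns colors $1,\dots,m$ to the vertices so that each face has at most $a_r$ vertices of color $r$. It induces a $\ZZ^m$-grading of the Stanley--Reisner ring. We need the following form of \cite[Theorem 1.1]{Ob2}.

\begin{theorem}[Oba]\label{thm:Oba}
Let $\Delta$ be a simplicial $(d-1)$-sphere with an $\aaa$-coloring. There are a field $\LL$ of characteristic $2$, a linear system of parameters $\Theta$ for $\LL[\Delta]$ having $a_r$ members supported on color $r$ for each $r$, and linear forms $\lambda_r$ supported on color $r$, such that $B=\LL[\Delta]/(\Theta)$ has the following property. For every $\bbb\in\ZZ^m$ with $\mathbf 0\leq2\bbb\leq\aaa$, multiplication by $\prod_r\lambda_r^{a_r-2b_r}$ is a bijection $B_\bbb\to B_{\aaa-\bbb}$.
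\end{theorem}

\subsection{Completing a complex to a balanced sphere}
Adiprasito and Pat\'akov\'a \cite[Theorem 2]{AP} proved that a finite simplicial complex with a PL embedding in a PL manifold $M$ is a subcomplex of some PL triangulation of $M$. Izmestiev, Klee and Novik \cite[Theorem 3.1]{IKN} proved that if a subcomplex $X$ of an $n$-dimensional complex is properly colored with at most $n+1$ colors, then the coloring extends to a proper $(n+1)$-coloring of an iterated stellar subdivision in which no face of $X$ is subdivided. Together they give the following.

\begin{theorem}\label{thm:extend}
Let $X$ be a finite simplicial complex that is properly colored with at most $n+1$ colors and has a PL embedding in $\RR^n$. Then $X$ is a subcomplex of a balanced PL $n$-sphere whose coloring extends that of $X$.
\end{theorem}

\section{Lefschetz properties in low degrees}\label{sect:Lefschetz}

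\subsection{Degree one}
In this subsection, $\Delta$ is a balanced orientable $(d-1)$-dimensional \emph{pseudomanifold}. This means that $\Delta$ is pure and strongly connected, each ridge lies in exactly two facets, and the facets can be oriented coherently. Ordering the vertices of each facet by color, we obtain signs $\epsilon_F=\pm1$ such that facets with a common ridge have opposite signs. We work over $K=\QQ(a_v:v\in V(\Delta))$, with $\ell=\sum_va_vx_v$ and $A=A(\Delta)$.

It is convenient to represent elements of $A$ by functions on facets. For $S\subseteq[d]$, let $\cF_S$ be the space of $K$-valued functions on the facets of $\Delta$ that depend only on the vertices with colors in $S$, and let
$$\cN_S=\sum_{r\in S}\cF_{S\setminus\{r\}}.$$
We identify $K[\Delta]_S$ with $\cF_S$ by sending the monomial of a face to the indicator function of the facets containing it. Multiplication by $\theta_r$ then becomes the inclusion $\cF_{S\setminus\{r\}}\subseteq\cF_S$, so $A_S=\cF_S/\cN_S$. Products of elements with disjoint color sets become pointwise products. The form $\ell_r$ becomes the function $\alpha_r$ that sends a facet to $a_v$, where $v$ is its vertex of color $r$. Put $\alpha_S=\prod_{r\in S}\alpha_r$.

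For a function $f$ on the facets, define
$$\langle f\rangle=\sum_F\epsilon_Ff(F).$$
If $f\in\cF_{[d]\setminus\{r\}}$ for some $r$, then $\langle f\rangle=0$, because the two facets on each ridge without color $r$ cancel. It follows that
\begin{align}
\langle fg\rangle&=0\quad\text{for }f\in\cN_T,\ g\in\cF_{[d]\setminus T},\label{eq:van1}\\
\langle fg\rangle&=0\quad\text{for }f\in\cN_T,\ g\in\cN_{T'}\text{ with }|T\cap T'|=1.\label{eq:van2}
\end{align}
For \eqref{eq:van2}, note that if $r\in T$ and $r'\in T'$, then $(T\setminus\{r\})\cup(T'\setminus\{r'\})$ misses $r$ or $r'$.

The following lemma is an elementary instance of the characteristic two anisotropy method of Papadakis and Petrotou \cite{PP}; see also \cite{KX}.

\begin{lemma}\label{lem:aniso}
Suppose that $f\in\cF_{\{r\}}$ vanishes on at least one facet. If $\langle f^2\alpha_{[d]\setminus\{r\}}\rangle=0$, then $f=0$.
\end{lemma}

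\begin{proof}
Assume $f\neq0$. After scaling, the values of $f$ lie in $\ZZ[a_v:v\in V(\Delta)]$ and are not all divisible by $2$. For a ridge $\tau$ without color $r$, let $F_\tau$ and $F'_\tau$ be the two facets containing it. Modulo $2$, the hypothesis reads
$$\sum_\tau\big(f(F_\tau)-f(F'_\tau)\big)^2\prod_{v\in\tau}a_v\equiv0 .$$
Distinct squarefree monomials are linearly independent over the subring of squares in $(\ZZ/2\ZZ)[a_v:v\in V(\Delta)]$. Hence $f(F_\tau)\equiv f(F'_\tau)$ for all $\tau$. Two facets whose common ridge has a vertex of color $r$ also have the same value of $f$. By strong connectivity, $f$ is constant modulo $2$. As $f$ vanishes on some facet, all its values are divisible by $2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}(i)]
Put $s=j-1$, so that $s\geq1$ and $d\geq2s+1$. Let $u\in A_1$ satisfy $\ell^su=0$. Represent its component in $A_{\{r\}}$ by a function $u_r\in\cF_{\{r\}}$. After subtracting a constant, we may assume that $u_r$ vanishes on some facet. By symmetry it is enough to show that $u_1=0$. By Lemma \ref{lem:aniso}, this will follow from
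$$\langle u_1^2\alpha_Z\rangle=0,\qquad\text{where } Z=\{2,\dots,d\}.$$

For a non-empty $T\subseteq[d]$, let
$$\rho_T=\sum_{r\in T}u_r\alpha_{T\setminus\{r\}} .$$
The component of $\ell^{|T|-1}u$ in $A_T$ is represented by $(|T|-1)!\,\rho_T$. Therefore
\begin{equation}\label{eq:rho}
\rho_T\in\cN_T\quad\text{whenever }|T|\geq s+1 .
\end{equation}
Take a partition $Z=X\sqcup Y$ with $|X|=s$. Then $|Y|\geq s$, and
\begin{align*}
\rho_{X\cup\{1\}}\,\rho_{Y\cup\{1\}}
&=(u_1\alpha_X+\alpha_1\rho_X)(u_1\alpha_Y+\alpha_1\rho_Y)\\
&=u_1^2\alpha_Z+u_1\alpha_1\rho_Z+\alpha_1^2\rho_X\rho_Y .
\end{align*}
Apply $\langle\,\cdot\,\rangle$. The left-hand side gives zero by \eqref{eq:rho} and \eqref{eq:van2}. Since $|Z|\geq2s\geq s+1$, the term $u_1\alpha_1\rho_Z$ gives zero by \eqref{eq:rho} and \eqref{eq:van1}. Hence
\begin{equation}\label{eq:key}
\langle u_1^2\alpha_Z\rangle=-\langle\alpha_1^2\rho_X\rho_Y\rangle .
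\end{equation}
We distinguish three cases.

\textbf{Case (i)}: $d\geq2s+2$. Then $|Y|\geq s+1$, so $\rho_Y\in\cN_Y$, and the right-hand side of \eqref{eq:key} vanishes by \eqref{eq:van1}.

\textbf{Case (ii)}: $d=2s+1$ and $s\geq2$. Summing \eqref{eq:key} over all $s$-subsets $X$ of $Z$ gives
$$\binom{2s}{s}\langle u_1^2\alpha_Z\rangle=-\binom{2s-2}{s-1}\sum_{r\in Z}\langle\alpha_1^2u_r\,\rho_{Z\setminus\{r\}}\rangle .$$
As $|Z\setminus\{r\}|=2s-1\geq s+1$, each summand vanishes by \eqref{eq:rho} and \eqref{eq:van1}.

\textbf{Case (iii)}: $d=3$ and $s=1$. We have to show that $\langle\alpha_1^2u_2u_3\rangle=0$. For this we differentiate the kernel vector, a device that goes back to the work of Gordan and Noether on vanishing Hessians \cite{GN}. Fix $v\in V_1$, and let $\chi_v$ be the indicator function of the facets containing $v$. Let $\partial=\partial/\partial a_v$ act on the values of functions. It preserves each $\cF_S$, and hence each $\cN_S$. Since $\partial\alpha_1=\chi_v$ and $\partial\alpha_2=\partial\alpha_3=0$, we have
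$$\sum_{r=1}^3\Big(u_r\,\partial\rho_{[3]\setminus\{r\}}-\rho_{[3]\setminus\{r\}}\,\partial u_r\Big)=2\chi_vu_2u_3 .$$
By \eqref{eq:rho} and \eqref{eq:van1}, the functional $\langle\,\cdot\,\rangle$ vanishes on every term on the left. Thus $\langle\chi_vu_2u_3\rangle=0$ for all $v\in V_1$. As $\alpha_1^2=\sum_{v\in V_1}a_v^2\chi_v$, this finishes the proof.
\end{proof}

\subsection{Higher degrees}
We first treat elements that are homogeneous in the $\ZZ^d$-grading. The lemma below is a consequence of Theorem \ref{thm:Oba}. It is related to the Lefschetz theorem for rank-selected subcomplexes of Juhnke-Kubitzke and Murai \cite{JM} and to the bipartite rigidity of Kalai, Nevo and Novik \cite{KNN}; the connection of Theorem \ref{thm:Oba} with both is noted in \cite{Ob2}.

\begin{lemma}\label{lem:socle}
Let $\Delta$ be a balanced simplicial $(d-1)$-sphere, $A=A(\Delta)$, and $\ell$ a generic linear form. Let $S\subseteq[d]$ with $|S|<d/2$. If $y\in A_S$ satisfies $\ell_ry=0$ for all $r\notin S$, then $y=0$.
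\end{lemma}

\begin{proof}
Let $T=[d]\setminus S$. By \eqref{eq:PD}, it suffices to prove
\begin{equation}\label{eq:span}
A_T=\sum_{r\in T}\ell_rA_{T\setminus\{r\}} .
\end{equation}
Choose an injection $\iota:S\to T$. It is not surjective, as $|S|<|T|$. Give each vertex of color $r\in S$ the new color $\iota(r)$. This is an $\aaa$-coloring of $\Delta$ with color set $T$, where $a_r=2$ for $r\in\iota(S)$ and $a_r=1$ otherwise.

Apply Theorem \ref{thm:Oba} with $\bbb=\aaa-(1,\dots,1)$. It shows that the component of $\LL[\Delta]$ of degree $(1,\dots,1)$ lies in the ideal generated by $\Theta$ and the forms $\lambda_r$ with $r\in T\setminus\iota(S)$. These generators comprise exactly two linear forms of each new color. Now set to zero all variables whose original color lies in $S$. We obtain linear forms $\mu_r,\nu_r$ supported on $V_r$, for $r\in T$, such that in the original grading
\begin{equation}\label{eq:two}
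\LL[\Delta]_T=\sum_{r\in T}\big(\mu_r\LL[\Delta]_{T\setminus\{r\}}+\nu_r\LL[\Delta]_{T\setminus\{r\}}\big).
\end{equation}

In the monomial bases, \eqref{eq:two} says that a certain minor does not vanish. This minor is a polynomial with integer coefficients in the coefficients of the $\mu_r$ and $\nu_r$, and so it is not the zero polynomial. Hence \eqref{eq:two} also holds over $\FF$, for suitable forms all of whose coefficients are non-zero. Rescaling the variables, we may assume that $\mu_r=\theta_r$ for all $r\in T$. Then \eqref{eq:two} is \eqref{eq:span} with $\ell_r=\nu_r$. Since \eqref{eq:span} is an open condition, it holds for generic $\ell$.
\end{proof}

The next lemma passes from a kernel element to its homogeneous components. It needs characteristic zero, but no genericity.

\begin{lemma}\label{lem:boolean}
Let $\Delta$ be a balanced complex, $A=A(\Delta)$ and $i<j$. Suppose that $u=\sum_{|S|=i}u_S$, with $u_S\in A_S$, satisfies $\ell^{j-i}u=0$. Then $\ell_Uu_S=0$ whenever $S$ and $U$ are disjoint sets of colors with $|S|=i$ and $|U|=j$.
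\end{lemma}

\begin{proof}
Let $T=S\cup U$, and put $y_R=\ell_{T\setminus R}u_R\in A_T$ for each $i$-subset $R$ of $T$. For a $j$-subset $W$ of $T$, the component of $\ell^{j-i}u$ in $A_W$ is $(j-i)!\sum_{R\subseteq W}\ell_{W\setminus R}u_R$. Multiplying by $\ell_{T\setminus W}$, we get $\sum_{R\subseteq W}y_R=0$. The inclusion matrix of $i$-subsets against $j$-subsets of an $(i+j)$-element set is invertible over $\QQ$ \cite{Go}. So all $y_R$ vanish, and in particular $\ell_Uu_S=y_S=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}(i)]
Let $\ell$ be generic, and suppose that $0\neq u\in A(\Delta)_i$ satisfies $\ell^{j-i}u=0$. Choose $S$ with $u_S\neq0$, and an inclusion-maximal set $U\subseteq[d]\setminus S$ such that $y=\ell_Uu_S$ is non-zero. Lemma \ref{lem:boolean} gives $|U|\leq j-1$, so
$$|S\cup U|\leq i+j-1<d/2 .$$
By maximality, $\ell_ry=0$ for all $r\notin S\cup U$. This contradicts Lemma \ref{lem:socle}.
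\end{proof}

\section{Balanced spheres failing the Lefschetz properties}\label{sect:failure}

\subsection{Polytopes}
The obstruction in the following example is a color class that is too large. It is of the same type as in the classical forms with vanishing Hessian \cite{GN}.

\begin{example}\label{ex:P}
Let $m,n\geq2$. Color a cycle of length $2m$ alternately with the colors $1,2$, and a cycle of length $2n$ alternately with the colors $1,3$. The join of the two cycles is the boundary of a simplicial $4$-polytope. It has $mn$ edges with both ends of color $1$, and each facet contains exactly one of them. Stellarly subdivide all these edges, and give the new vertices color $4$. Stellar subdivisions preserve polytopality, so the result $P_{m,n}$ is the boundary of a balanced simplicial $4$-polytope. Its color classes have sizes
$$|V_1|=m+n,\qquad |V_2|=m,\qquad |V_3|=n,\qquad |V_4|=mn .$$

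Let $A=A(P_{m,n})$. For every linear form $\ell$,
$$\ell^2A_{\{4\}}\subseteq A_{\{2,3,4\}}\oplus A_{\{1,3,4\}}\oplus A_{\{1,2,4\}} .$$
By \eqref{eq:PD}, the right-hand side has the same dimension as $A_{\{1\}}\oplus A_{\{2\}}\oplus A_{\{3\}}$, namely $2m+2n-3$. On the other hand, $\dim A_{\{4\}}=mn-1$. So the kernel of $\times\ell^2:A_1\to A_3$ has dimension at least
$$(m-2)(n-2)-2 .$$
This is positive for $P_{3,5}$, which has $31$ vertices.

The same count applies to the Coxeter complex of type $D_4$, whose color classes have sizes $8,8,8$ and $24$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Let $P=P_{3,5}$. For a linear form $\ell$, fix a non-zero $u\in A(P)_1$ with $\ell^2u=0$.

(i) Let $\Delta=P*\Diamond_{d-4}$, where $\Delta=P$ if $d=4$. A linear form in $A(\Delta)$ can be written as $\ell+\ell'$, with $\ell\in A(P)_1$ and $\ell'\in A(\Diamond_{d-4})_1$. Since $(\ell')^{d-3}=0$ and $\ell^2u=0$, we have $(\ell+\ell')^{d-2}u=0$. Hence the map $A(\Delta)_1\to A(\Delta)_{d-1}$ is never bijective.

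(ii) Let $k=\lceil d/2\rceil-1$. For the boundary $\Delta$ of a balanced simplicial $d$-polytope, the numbers $\dim A(\Delta)_i$ form the $h$-vector, so $\dim A(\Delta)_k\leq\dim A(\Delta)_{k+1}$ by \cite{St80}. It therefore suffices to find $\Delta$ such that a generic linear form annihilates a non-zero element of $A(\Delta)_k$. For generic $\ell$ we have $\ell u\neq0$, by Theorem \ref{thm:main2}(i).

For $d=5$, take $\Delta=P*\Diamond_1$. Write a generic linear form as $\ell+\ell'$, where $(\ell')^2=0$. Then $(\ell-\ell')u$ is a non-zero element of degree $2$, and it is annihilated by $\ell+\ell'$.

For $d=8$, take $\Delta=P*P$. Write a generic linear form as $\ell+\ell'$, and let $u'$ be the element of the second factor that corresponds to $\ell'$. Then $(\ell-\ell')uu'$ is a non-zero element of degree $3$, and it is annihilated by $\ell+\ell'$.

Finally, every linear form in $A(\Diamond_2)$ annihilates a non-zero element of degree $1$, because the Hilbert function of $A(\Diamond_2)$ is $(1,2,1)$. Taking tensor products of kernel elements, we see that if $\Delta$ is an example for $d$, then $\Delta*\Diamond_2$ is an example for $d+2$. This covers all odd $d\geq5$ and all even $d\geq8$.
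\end{proof}

\subsection{Spheres containing many cross-polytopes}
The sphere $P_{m,n}$ contains $mn$ octahedra whose vertices belong to a set of only $2m+2n$ vertices. We now build a higher-dimensional analogue. We use the standard packing of sets by graphs of polynomials over a finite field, and then a general position argument.

Let $s\geq2$, put $n=2s-1$, and let $q\geq2n$ be a prime. Choose $2n$ distinct elements $z_{r,\pm}\in\ZZ/q\ZZ$, for $r\in[n]$. Our vertices are the triples $(r,\pm,t)$ with $r\in[n]$ and $t\in\ZZ/q\ZZ$, and such a vertex has color $r$. For each polynomial $f$ over $\ZZ/q\ZZ$ of degree less than $s$, let $C_f$ be the copy of $\Diamond_n$ whose antipodal pairs are
$$\big\{(r,+,f(z_{r,+})),\ (r,-,f(z_{r,-}))\big\},\qquad r\in[n].$$
Let $X=\bigcup_fC_f$. This is a balanced $(n-1)$-dimensional complex.

Call a face of $X$ \emph{large} if it has at least $s$ vertices. Two distinct polynomials of degree less than $s$ agree in at most $s-1$ points. So every large face lies in exactly one of the $q^s$ complexes $C_f$.

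\begin{lemma}\label{lem:embed}
The complex $X$ has a PL embedding in $\RR^n$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_n$ be the standard basis of $\RR^n$. For each vertex $v=(r,\pm,t)$ choose a point $p_v$ near $\pm e_r$, and for each $f$ choose a point $c_f$ near the origin, so that any $n+1$ of all these points are affinely independent. We take the perturbations so small that, for each $f$, the points $p_v$ with $v\in C_f$ span a convex polytope that has boundary complex $C_f$ and contains $c_f$ in its interior.

Let $X'$ be obtained from $X$ by stellarly subdividing the large faces in order of decreasing dimension. Write $b_\sigma$ for the new vertex of the large face $\sigma$. Each face of $X'$ consists of a face $\tau$ of $X$ with $|\tau|\leq s-1$, together with the vertices $b_\sigma$ of a possibly empty chain of large faces containing $\tau$. For $\varepsilon>0$, define a map $\phi_\varepsilon:|X'|\to\RR^n$, linear on each face, by
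$$\phi_\varepsilon(v)=p_v,\qquad\phi_\varepsilon(b_\sigma)=c_f+\varepsilon(p_\sigma-c_f).$$
Here $C_f$ is the copy containing $\sigma$, and $p_\sigma$ is the barycenter of the points $p_v$ with $v\in\sigma$. We show that $\phi_\varepsilon$ is injective for small $\varepsilon$.

First fix $f$. The map $\phi_1$ identifies $|C_f|$ with the boundary of a convex polytope. The cones with apex $c_f$ over the faces of the subdivided boundary form a complete simplicial fan. On $|C_f|$, the map $\phi_\varepsilon$ is $\phi_1$ followed by the homeomorphism of $\RR^n$ that is linear on each of these cones and rescales its generators by $1$ or $\varepsilon$. So $\phi_\varepsilon$ is injective on $|C_f|$.

Now let $x\in|C_f|$ and $x'\in|C_g|$, with $f\neq g$. By the description of the faces of $X'$, we can write $\phi_\varepsilon(x)$ and $\phi_\varepsilon(x')$ as convex combinations
$$\phi_\varepsilon(x)=\gamma c+\sum_{v\in\tau}\gamma_vp_v,\qquad
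\phi_\varepsilon(x')=\gamma'c'+\sum_{v\in\tau'}\gamma'_vp_v ,$$
where $|\tau|,|\tau'|\leq s-1$. Here $\gamma_v$ and $\gamma'_v$ are barycentric coordinates of $x$ and $x'$ in $X'$, and the points $c$ and $c'$ are within distance $O(\varepsilon)$ of $c_f$ and $c_g$, uniformly in $x$ and $x'$. The points $c_f$, $c_g$ and $p_v$, for $v\in\tau\cup\tau'$, number at most $2s=n+1$, so they are affinely independent. There are finitely many choices of $f,g,\tau,\tau'$. Hence, for small $\varepsilon$, affine independence persists when $c_f,c_g$ are replaced by $c,c'$. Then $\phi_\varepsilon(x)=\phi_\varepsilon(x')$ forces $\gamma=\gamma'=0$ and equality of the remaining coordinates. Thus $x=x'$.
\end{proof}

\begin{proposition}\label{prop:Sigma}
For every $s\geq1$ there is a balanced PL $(2s-1)$-sphere $\Sigma_s$ such that $\times\ell^s:A(\Sigma_s)_1\to A(\Sigma_s)_{s+1}$ is not injective for any $\ell$.
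\end{proposition}

\begin{proof}
For $s=1$, take $\Sigma_1=\Diamond_2$. Let $s\geq2$, and construct $X$ using a prime $q\geq 2n$ with $q>2^{s-1}\binom{n}{s-1}$.

The monomial of a facet of $C_f$ is non-zero in $A(C_f)$. Since facets are large, it is zero in $A(C_g)$ for $g\neq f$. So the map $A(X)_n\to\bigoplus_fA(C_f)_n$ is surjective, and $\dim A(X)_n\geq q^s$. On the other hand, $A(X)_{s-1}$ is spanned by the monomials of faces with $s-1$ vertices. Therefore
$$\dim A(X)_{s-1}\leq\binom n{s-1}(2q)^{s-1}<q^s\leq\dim A(X)_n .$$

By Lemma \ref{lem:embed} and Theorem \ref{thm:extend}, the colored complex $X$ is a subcomplex of a balanced PL $n$-sphere $\Sigma_s$. As $A(X)$ is a quotient of $A(\Sigma_s)$, the map $\times\ell^s:A(\Sigma_s)_{s-1}\to A(\Sigma_s)_{2s-1}$ is not surjective for any $\ell$. The socle degree of $A(\Sigma_s)$ is $2s$, so the assertion follows from \eqref{eq:PD}.
\end{proof}

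We can now prove the two sharpness statements.

\begin{proof}[Proof of Theorem \ref{thm:main2}(ii)]
For $d=2j-2$, take $\Sigma_{j-1}$. For smaller $d$, apply Lemma \ref{lem:link} repeatedly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}(ii)]
By Lemma \ref{lem:link}, it suffices to find a PL example with $d=2(i+j)-6$. Take
$$\Delta=\Sigma_{j-2}*\Sigma_{i-1},$$
and write a generic linear form in $A(\Delta)$ as $\ell+\ell'$ according to the two factors. By Proposition \ref{prop:Sigma}, there are non-zero elements $u\in A(\Sigma_{j-2})_1$ and $u'\in A(\Sigma_{i-1})_1$ with
$$\ell^{j-2}u=0\qquad\text{and}\qquad(\ell')^{i-1}u'=0 .$$
For generic forms, the $(s-1)$st power is injective on $A(\Sigma_s)_1$. This is trivial for $s=1$, and follows from Theorem \ref{thm:main2}(i) for $s\geq2$. Hence the elements
$$\ell^a(\ell')^buu',\qquad 0\leq a\leq j-3,\quad 0\leq b\leq i-2,$$
are linearly independent. Their span $M$ is closed under multiplication by $\ell+\ell'$. The elements of degree $i$ in this list are those with $a+b=i-2$, and there are $i-1$ of them. The elements of degree $j$ are those with $a+b=j-2$. This forces $b\geq1$, so there are only $i-2$ of them. Thus $\times(\ell+\ell')^{j-i}:M_i\to M_j$ is not injective, which proves the theorem.
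\end{proof}

\end{document}
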